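\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[parfill]{parskip}

\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Distance-Uniform Graphs by Making Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $\epsilon$-distance-uniform with critical distance $d$ if each vertex is at distance exactly $d$ from all the others, up to an $\epsilon$-fraction of exceptions. Lavrov, Loh, and Messegu\'e proved that for $\frac1n \le \epsilon \le \frac1{\log n}$, the largest critical distance on $n$ vertices is $2^{\Theta(\frac{\log n}{\log \epsilon^{-1}})}$. We give short proofs of both of their bounds. The lower bound rests on the identity $2^j - (1 + 2 + \dots + 2^{j-1}) = 1$, and the upper bound is a single double count. The same proofs cover the whole range $\frac1n \le \epsilon \le \frac12$, where the answer is $2^{\Theta(\frac{\log n}{\log(\epsilon^{-1}\log n)})}$; this closes the gap they left for constant $\epsilon \le \frac12$.
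\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices, and let $1 \le d < n$. Call a vertex $y \ne v$ \emph{exceptional for $v$} if $\dist(v,y) \ne d$. The graph is \emph{$\epsilon$-distance-uniform}, with \emph{critical distance} $d$, if no vertex has more than $\epsilon n$ exceptional vertices. When $\epsilon < \frac1n$ there can be no exceptions at all, which leaves only the complete graph $K_n$, with $d=1$. We therefore assume throughout that $\frac1n \le \epsilon < 1$, and also that $n \ge 4$. Logarithms are to base $2$ unless marked otherwise.

The question is how large $d$ can be, given $n$ and $\epsilon$. It was raised by Alon, Demaine, Hajiaghayi, and Leighton \cite{alon13}, and answered for $\epsilon \le \frac1{\log n}$ by Lavrov, Loh, and Messegu\'e \cite{llm19}.

\subsection{From network creation games to distance uniformity}

In the network creation game of Fabrikant et al.\ \cite{fabrikant03}, the vertices of a graph are selfish agents who pay for edges and want to be close to everyone else. The inefficiency of an equilibrium is controlled by its diameter. Alon et al.\ \cite{alon13} studied a version in which an agent may only swap one incident edge for another, and showed that suitable powers of an equilibrium graph are distance-uniform. They conjectured that distance-uniform graphs have diameter $O(\log n)$, which would have given a polylogarithmic bound on the diameter of equilibria.

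\subsection{Previous results on distance uniformity}

The conjecture holds for Cayley graphs of Abelian groups when $\epsilon < \frac14$ \cite{alon13}, but not in general. Lavrov, Loh, and Messegu\'e \cite{llm19} showed that $d = 2^{O(\log n/\log \epsilon^{-1})}$ always holds, and that $d = 2^{\Omega(\log n/\log \epsilon^{-1})}$ is attained whenever $\frac1n \le \epsilon \le \frac1{\log n}$. For constant $\epsilon$, their results place the maximum between $2^{\Omega(\log n/\log\log n)}$ and a power of $n$.

Their upper bound iterates a packing lemma for balls. Their lower bound uses the state graph of a puzzle that generalizes the Tower of Hanoi. One induction, with a strengthened hypothesis, bounds the diameter of this graph. A second induction analyzes the shortest paths between states with no symbol in common. The theorem is then deduced for $n$ of the form $2^{2^m}$, and extended to other $n$ by a blow-up. Schlegel \cite{schlegel26} recently used these graphs to show that the max-distance network creation game has unbounded price of anarchy. His appendix contains the only other proof of the two distance estimates for the puzzle that we know of, and it follows the same two inductions.

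\subsection{Our results}

We prove both theorems of \cite{llm19} from scratch, in a slightly stronger form. Set
\[
	Q = \epsilon^{-1}\log n \qquad\text{and}\qquad L = \frac{\log n}{\log Q}.
\]
Our assumptions give $2 < Q \le n^2$, and so $L \ge \frac12$.

\begin{theorem}
\label{thm:upper}
The critical distance of every $n$-vertex $\epsilon$-distance-uniform graph is $2^{O(\frac{\log n}{\log \epsilon^{-1}})}$. If $\epsilon \le \frac12$, then it is at most $3^{10L}$.
\end{theorem}

\begin{theorem}
\label{thm:lower}
For all $n$ and $\epsilon$, some $n$-vertex $\epsilon$-distance-uniform graph has critical distance $d$ with $d + 1 \ge 2^{L/6}$. In particular, if $\frac1n \le \epsilon \le \frac1{\log n}$, then
\[
	d + 1 \ge 2^{\frac{\log n}{12 \log \epsilon^{-1}}}.
\]
\end{theorem}

The $+1$ cannot be dropped, since $\epsilon = \frac1n$ forces $d=1$; as in \cite{llm19}, we use $K_n$ when the required bound is a constant. Together, the theorems determine $\log(d+1)$ up to a constant factor for the extremal graphs whenever $\frac1n \le \epsilon \le \frac12$. For fixed $\epsilon \le \frac12$ the largest critical distance is $2^{\Theta(\log n/\log\log n)}$, so it was the upper bound of \cite{llm19} that had room to spare. To our knowledge this improvement is new.

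The lower bound is simple because we never compute the distance between two general states of a puzzle. We make almost every vertex a copy of one of a few special states, and the distance to a special state is read off from a single coordinate. The puzzle itself is old: it is a description of the Sierpi\'nski graphs of Klav\v{z}ar and Milutinovi\'c \cite{klavzar97}, and Lemma~\ref{lemma:coins} is their formula for the distance to an extreme vertex (see Section~\ref{sec:simplex}). From \cite{llm19} we take the ideas of using a Hanoi-type graph on short words over a large alphabet, and of copying vertices. Our upper bound shares with theirs the use of scales that grow by factors of $3$, and the observation that walking toward a vertex makes it exceptional. No result from these papers is assumed.

\section{Upper bound}

The idea is to walk toward $k$ targets in turn, for shorter and shorter times. The place where we stop is too close to all $k$ targets, and no single vertex can serve in this way for many lists of targets.

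\begin{lemma}
\label{lemma:walk}
Suppose that an $n$-vertex graph is $\epsilon$-distance-uniform with $\epsilon \le \frac12$, and that its critical distance satisfies $d \ge 3^k$ for an integer $k \ge 1$. Then $n \ge \left(\frac{k}{4\epsilon}\right)^k$.
\end{lemma}
\begin{proof}
For a vertex $v$ and $0 \le j < k$, let
\[
	S_j(v) = \{\, y : 3^j \le d - \dist(v,y) < 3^{j+1} \,\}.
\]
These $k$ sets are disjoint and consist of vertices exceptional for $v$. By the AM--GM inequality, the product of their sizes is at most $(\epsilon n/k)^k$.

Start at a fixed vertex. For $j = k-1, \dots, 1, 0$, choose a target $y_j$ at distance $d$ from the current position, and take $2 \cdot 3^j$ steps along a shortest path toward it. Each target can be chosen in at least $n - 1 - \epsilon n \ge n/4$ ways, so at least $(n/4)^k$ different lists $(y_{k-1}, \dots, y_0)$ arise.

Stage $j$ ends at distance $d - 2\cdot 3^j$ from $y_j$, and the later stages take $2(3^{j-1} + \dots + 1) = 3^j - 1$ steps in all. So if the walk ends at $v$, then $y_j \in S_j(v)$ for every $j$. Summing over the $n$ possibilities for $v$ gives $(n/4)^k \le n (\epsilon n/k)^k$.
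\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\epsilon > \frac12$, then $d < n \le 2^{\log n/\log \epsilon^{-1}}$. Otherwise, let $k = \lfloor \log_3 d \rfloor$. If we had $k > 8L$, then
\[
	\frac{k}{4\epsilon} > \frac{2Q}{\log Q} \ge \sqrt{Q},
\]
and Lemma~\ref{lemma:walk} would give $n \ge Q^{k/2} > Q^{4L} = n^4$. Hence $d < 3^{8L+1} \le 3^{10L}$. The first claim follows because $L \le \log n/\log \epsilon^{-1}$.
\end{proof}

\section{Lower bound}

We first describe a game in which the distance to certain states is evident, and then build a graph in which those states make up most of the vertices.

\subsection{The coin game}

There are $q \ge 2$ players and $k \ge 1$ coins. The coins have values $1, 2, 4, \dots, 2^{k-1}$, for a total of $d = 2^k - 1$. A \emph{state} is any of the $q^k$ ways to hand out the coins, and $w_a(x)$ denotes the wealth of player $a$ in state $x$. The \emph{monopoly} of $a$ is the state in which $a$ holds every coin. A \emph{move} is any redistribution of the coins that changes each player's wealth by at most $1$. The reverse of a move is again a move.

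\begin{lemma}
\label{lemma:coins}
The least number of moves from a state $x$ to the monopoly of $a$ is $d - w_a(x)$.
\end{lemma}
\begin{proof}
A move raises the wealth of $a$ by at most $1$, so it is enough to show that, short of monopoly, some move does raise it by $1$. Let $2^j$ be the smallest coin that $a$ lacks, and let $b$ be its owner. Player $a$ takes this coin and gives $b$ all the smaller coins as change. These are worth $2^j - 1$, so $a$ gains $1$ and $b$ loses $1$.
\end{proof}

\begin{lemma}
\label{lemma:graph}
For every $n \ge q^{k+1}$, there is an $n$-vertex $\frac{k+1}{q}$-distance-uniform graph with critical distance $d = 2^k - 1$.
\end{lemma}
\begin{proof}
Take $q^k$ \emph{ordinary} vertices, one labeled with each state. Label the remaining $n - q^k$ vertices with the $q$ monopolies, as evenly as possible, and call them \emph{copies}. Each monopoly has at most $\lceil (n - q^k)/q \rceil \le n/q$ copies. Join two vertices when their labels are one move apart.

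Fix any vertex $v$, with label $x$. If player $a$ holds no coin in $x$, then by Lemma~\ref{lemma:coins} each copy of the monopoly of $a$ is at distance exactly $d$ from $v$: a path gives a sequence of moves, and a sequence of moves can be followed through ordinary vertices. At most $k$ players do hold a coin in $x$. Counting their copies and all the ordinary vertices, we find that at most
\[
	k \cdot \frac nq + q^k \le \frac{k+1}{q} \cdot n
\]
vertices, $v$ included, are not at distance $d$ from $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q = \lceil Q \rceil$ and $k = \lfloor \log_q n \rfloor - 1$. Then $q^{k+1} \le n$ and $\frac{k+1}{q} \le \frac{\log n}{Q} = \epsilon$. Use the graph of Lemma~\ref{lemma:graph} if $k \ge 1$, and $K_n$ otherwise. Since $q \le Q^2$, in both cases
\[
	\log(d+1) = \max\{k, 1\} \ge \frac{k+2}{3} > \frac{\log_q n}{3} \ge \frac L6.
\]
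Finally, if $\epsilon \le \frac1{\log n}$, then $Q \le \epsilon^{-2}$, so $L \ge \frac{\log n}{2 \log \epsilon^{-1}}$.
\end{proof}

\subsection{Points in a simplex}
\label{sec:simplex}

This section is not needed for the proofs; it explains where the coin game comes from. Write a state as the word that lists the owners of the coins, from the largest coin to the smallest. The exchange in Lemma~\ref{lemma:coins} replaces a suffix $ba\cdots a$ by $ab\cdots b$. This is the adjacency rule of the Sierpi\'nski graph $S(k,q)$, which was introduced in \cite{klavzar97} as the graph of a variant of the Tower of Hanoi. The monopolies are its extreme vertices, the constant words.

The wealth vector $(w_1(x), \dots, w_q(x))$ draws this graph on lattice points of the simplex $\{w \in \mathbb{R}_{\ge 0}^q : w_1 + \dots + w_q = d\}$. For $q = 3$, the picture is a finite stage of the Sierpi\'nski triangle. When $q$ is much larger than $k$, every state lies on a face spanned by only $k$ of the $q$ corners, and it is at distance $d$ from each of the other corners. Placing nearly all of the vertices at the corners turns this fact into distance uniformity.

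\end{document}
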